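\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}

\title[A short proof of the Extension Theorem]{A short proof of the extension theorem for maps with an algebraic addition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baro, de Vicente and Otero showed that a meromorphic map germ in $n$ variables with an algebraic addition theorem is algebraic over a field of global meromorphic functions with a rational addition theorem. We give a short proof of their result, over both $\RR$ and $\CC$. The field is defined by a single formula, and its addition theorem is obtained by differentiating minimal polynomials and comparing Taylor coefficients.
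\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the passage from a local algebraic addition theorem to a global rational one. Throughout, $\K$ is $\RR$ or $\CC$. We write $\OO_{\K,n}$ for the ring of convergent power series in $n$ variables over $\K$, and $\M_{\K,n}$ for its field of fractions. A tuple is called algebraic over a field when all its entries are.

\medskip
\noindent\textbf{Definition.}
A tuple $\phi=(\phi_1,\dots,\phi_n)\in\M_{\K,n}^n$ admits an \emph{algebraic addition theorem} (AAT) when its entries are algebraically independent over $\K$ and $\phi(u+v)$ is algebraic over $\K(\phi(u),\phi(v))$. Here $u$ and $v$ are independent $n$-tuples of variables.
\medskip

The notion goes back to K.~Weierstrass, who showed for $n=1$ that a germ with an AAT depends algebraically on a global meromorphic function with an AAT. M.~B.~Villarino \cite{V2} gives an account of that case, and Y.~Abe \cite{Abe} treats the classification of the global maps for general $n$. The extension of germs in any dimension is due to E.~Baro, J.~de Vicente and M.~Otero \cite[Theorem~1 and Corollary~2]{BVO}, in the following form.

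\begin{theorem}[Extension Theorem]\label{main}
Suppose that $\phi\in\M_{\K,n}^n$ admits an AAT. Then there is $\Psi=(\psi_0,\dots,\psi_n)\in\M_{\K,n}^{n+1}$ such that $\psi:=(\psi_1,\dots,\psi_n)$ is algebraic over $\K(\phi)$ and admits an AAT, $\psi_0$ is algebraic over $\K(\psi)$, and the following hold.
\begin{enumerate}
\item[(1)] Every $f\in\K(\Psi)$ satisfies
\begin{enumerate}
\item[(a)] $f(u+v)\in\K(\Psi(u),\Psi(v))$,
\item[(b)] $f(-u)\in\K(\Psi(u))$.
\end{enumerate}
\item[(2)] Every $\psi_i$ is a quotient of two power series over $\K$ which converge on all of $\CC^n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\phi\in\M_{\K,n}^n$ admits an AAT, then it is algebraic over $\K(\psi)$ for a tuple $\psi\in\M_{\K,n}^n$ which admits an AAT and consists of quotients of power series converging on all of $\CC^n$.
\end{corollary}

Our proof starts from the field $D$ generated by $\phi(u)$, $\phi(-u)$ and their first partial derivatives. The field $\K(\Psi)$ is then simply the set of those $f\in D$ for which $f(u+v)$ is a rational function of elements $g(u)$ and $h(v)$ with $g,h\in D$.

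The proof in \cite{BVO}, the only earlier one of this statement that we know, works with translates $\phi(u+a)$. It needs a compactness argument for the exceptional points $a$, an iterated adjunction of translates on shrinking balls, and S.~Bochner's theorem on separately rational functions \cite[Theorem~3]{Bochner}. Using derivatives in place of translates removes all three. The iteration becomes one differentiation, and the other two ingredients give way to a remark on the lowest term of a power series (Lemma~\ref{lowest}). In particular, our proof of (1) involves no analysis: it applies unchanged to formal power series over any field of characteristic $0$. Beyond basic field theory and the identity principle, we quote only the classical fact that a meromorphic function on $\CC^n$ is a quotient of entire functions. As in \cite{BVO}, this is used at the very end, once $\Psi$ has been continued to $\CC^n$.

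Several ideas are borrowed. From \cite{BVO} we keep the plan of proving (1) first and deducing (2) by duplication, the count of transcendence degrees that handles $\phi(-u)$, and the way finite generation is obtained. Continuation by duplication is due to Weierstrass (see \cite[\S3.3]{V2}). The idea of finding an equation for $\phi_i(u+v)$ whose coefficients depend only on $u+v$ is due to H.~A.~Schwarz (see \cite[Art.~389]{Hancock} and \cite[Lemma~5]{BVO}); Lemma~\ref{schwarz} is an infinitesimal form of it. Applying $\partial/\partial v_j-\partial/\partial u_j$ to an addition theorem and adjoining the first derivatives of $\phi$ are classical steps. Villarino \cite{V1} uses both on the way to a rational addition theorem for maps that are already global. Finally, regarding $f(u+v)$ as a series in $v$ over a function field is the Taylor morphism of differential algebra (see H.~Umemura \cite{Umemura}), and Lemma~\ref{lowest} is a variant of a standard linear disjointness argument.

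For the applications of the theorem to locally Nash groups, which were its original motivation, we refer to \cite{BVO2}.

\section{The Extension Theorem}

Put $\M:=\M_{\K,n}$. All subfields of $\M$ are understood to contain $\K$. We call a subfield \emph{differential} if it is stable under the partial derivatives $\partial_1,\dots,\partial_n$, and \emph{symmetric} if it is stable under $f(u)\mapsto f(-u)$. A subfield $E$ of $\M$ has three copies in $\M_{\K,2n}$:
\[
E_u:=\{f(u)\mid f\in E\},\quad E_v:=\{f(v)\mid f\in E\},\quad E_{u+v}:=\{f(u+v)\mid f\in E\}.
\]
Juxtaposition of fields denotes their compositum. Invertible linear changes of the variables $(u,v)$ are automorphisms of $\M_{\K,2n}$, and will always be performed in that field.

Let $E((v))$ be the field of fractions of the ring $E[[v]]$ of formal power series in $v_1,\dots,v_n$ over $E$. Expansion in powers of $v$ embeds $\OO_{\K,2n}$ in $\M[[v]]$, and hence $\M_{\K,2n}$ in $\M((v))$. The embedding commutes with each $\partial/\partial v_j$, identifies $E_u$ with $E$, and takes $\M_v$ into $\K((v))$. Thus
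\begin{equation}\label{incl}
E_u\M_v\subset E((v)).
\end{equation}
For $f\in\M$ and an integer $m\neq0$ we have Taylor's formula
\begin{equation}\label{taylor}
f(mu+v)=\sum_{\alpha\in\mathbb{N}^n}\frac{(\partial^\alpha f)(mu)}{\alpha!}\,v^\alpha\in\M[[v]].
\end{equation}
Indeed, if $q$ is a denominator of $f$, then $q(mu+v)$ has constant term $q(mu)\neq0$, so it is a unit of $\M[[v]]$. Hence $f(mu+v)$ lies in $\M[[v]]$ and has constant term $f(mu)$. Differentiation gives the other coefficients.

We also recall how to differentiate an algebraic element. In a field of characteristic $0$ with a derivation $\delta$, let $y$ have minimal polynomial $P$ over a subfield $k$, and let $P^\delta$ be obtained by applying $\delta$ to the coefficients of $P$. Then $P'(y)\neq0$ and
\begin{equation}\label{der}
P'(y)\,\delta y+P^\delta(y)=0,\qquad\text{so that}\quad\delta y\in k(y,\delta k).
\end{equation}

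Our first lemma allows us to put $v=0$ even when denominators vanish there. We shall apply it together with \eqref{incl} and \eqref{taylor}.

\begin{lemma}\label{lowest}
Let $E$ be a subfield of $\M$. If $h_1,\dots,h_r\in\M[[v]]$ are linearly dependent over $E((v))$, then their constant terms are linearly dependent over $E$. In particular:
\begin{enumerate}
\item[(i)] elements of $\M$ that are linearly independent over $E$ remain so over $E((v))$;
\item[(ii)] if $h\in\M[[v]]$ lies in $E((v))$, its constant term lies in $E$;
\item[(iii)] if $h\in\M[[v]]$ is algebraic over $E((v))$, its constant term is algebraic over $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearing denominators, we have $\sum_i c_ih_i=0$ with $c_i\in E[[v]]$ not all zero. Among the monomials occurring in $c_1,\dots,c_r$, choose $v^\alpha$ of least total degree, and let $c_{i,\alpha}\in E$ be its coefficient in $c_i$. Comparing coefficients of $v^\alpha$ gives the nontrivial relation $\sum_i c_{i,\alpha}\,h_i|_{v=0}=0$. For (i), take the $h_i$ in $\M$; for (ii), take $1,h$; for (iii), take powers of $h$.
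\end{proof}

From now on $\phi\in\M^n$ admits an AAT. We begin by enlarging $\K(\phi)$.

\begin{lemma}\label{enlarge}
There is a symmetric differential subfield $D$ of $\M$ which is a finite extension of $\K(\phi)$.
\end{lemma}

\begin{proof}
Let $E:=\K(\phi)$. The element $\phi_i(u+v)$ is algebraic over $E_u\M_v$, and this field is stable under $\partial/\partial v_j$. By \eqref{der}, $(\partial_j\phi_i)(u+v)$ is algebraic over it too, so $\partial_j\phi_i$ is algebraic over $E$ by Lemma~\ref{lowest}(iii). Thus $D^+:=E(\partial_j\phi_i\mid 1\le i,j\le n)$ is finite over $E$. It contains each $\partial_jE$, so it is differential by \eqref{der}.

By Lemma~\ref{lowest}(i), the monomials in $\phi(u)$ are linearly independent over $\K((v))\supset E_v$. Hence the $2n$ entries of $(\phi(u),\phi(v))$ are algebraically independent over $\K$. Replacing $v$ by $v-u$ in the AAT shows that $\phi(v)$ is algebraic over $\K(\phi(u),\phi(v-u))$, so the field $\K(\phi(u),\phi(v),\phi(v-u))$ has transcendence degree at most $2n$ over $\K$. Therefore $\phi(v-u)$ is algebraic over $E_uE_v$, and $\phi(-u)$ is algebraic over $E$ by Lemma~\ref{lowest}(iii).

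The field $D^-:=\{f(-u)\mid f\in D^+\}$ is differential and finite over $\K(\phi(-u))$. So $D:=D^+D^-$ is as required.
\end{proof}

In general $D$ is too large, since $\phi$ itself need not extend to $\CC^n$, as $\phi=\sqrt{1+u}$ shows. We therefore pass to
\[
L:=\{f\in D\mid f(u+v)\in D_uD_v\}.
\]

\begin{lemma}\label{schwarz}
The set $L$ is a symmetric differential subfield of $D$, and $D$ is finite over $L$.
\end{lemma}

\begin{proof}
The first assertion holds because $f\mapsto f(u+v)$ is a homomorphism of fields, and $D_uD_v$ is stable under all partial derivatives and under $(u,v)\mapsto(-u,-v)$. For the second, since $D$ is finite over $\K(\phi)$, it suffices to show that each $\phi_i$ is algebraic over $L$.

Let $P=X^d+\sum_{s<d}A_sX^s$ be the minimal polynomial of $y:=\phi_i(u+v)$ over $D_uD_v$. The derivation $\delta_j:=\partial/\partial v_j-\partial/\partial u_j$ preserves $D_uD_v$ and kills $y$. By \eqref{der}, $y$ is a root of $P^{\delta_j}$, whose degree is less than $d$. Hence $\delta_jA_s=0$ for all $j$ and $s$.

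This says that $a_s:=A_s(u-v,v)$ is killed by every $\partial/\partial v_j$, and so $a_s\in\M$. (To see this, write $qa_s=p$ with $p,q\in\M[[v]]$ and $q\neq0$. After differentiating this equation suitably in $v$, we may assume that $q$ has a nonzero constant term. Then $a_s$ lies in $\M[[v]]$ and has zero derivatives.) Consequently
\[
a_s(u+v)=A_s\in D_uD_v\subset D((v)).
\]
By Lemma~\ref{lowest}(ii) we have $a_s\in D$, and therefore $a_s\in L$. Taking constant terms in $P(y)=0$ gives $\phi_i^d+\sum_{s<d}a_s\phi_i^s=0$.
\end{proof}

The last lemma says that the addition formulas of elements of $L$ can be written within $L$.

\begin{lemma}\label{rational}
We have $L_{u+v}\subset L_uL_v$.
\end{lemma}

\begin{proof}
We first show that, for every subfield $F$ of $\M$,
\begin{equation}\label{descent}
D_uF_v\cap L((v))\subset L_uF_v.
\end{equation}
Let $e_1=1,e_2,\dots,e_r$ be a basis of $D$ over $L$. As this extension is finite, every $h\in D_uF_v$ has the form $\sum_i c_ie_i(u)$ with $c_i\in L_uF_v\subset L((v))$. By Lemma~\ref{lowest}(i), the $e_i$ are linearly independent over $L((v))$. So $h\in L((v))$ forces $h=c_1$, which proves \eqref{descent}.

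Now let $f\in L$. Since $L$ is differential, \eqref{taylor} gives $f(u+v)\in L[[v]]$. By \eqref{descent} with $F=D$, we get $f(u+v)\in L_uD_v$. Exchanging $u$ and $v$ yields $f(u+v)\in D_uL_v$. By \eqref{descent} with $F=L$, we conclude that $f(u+v)\in L_uL_v$.
\end{proof}

It remains to choose generators of $L$ and to continue them to $\CC^n$.

\begin{proof}[Proof of the Extension Theorem]
The field $L$ is finitely generated over $\K$, being an intermediate field of the finitely generated extension $D/\K$. Its transcendence degree is $n$, because $D$ is finite over both $L$ and $\K(\phi)$. Choose a transcendence basis $\psi=(\psi_1,\dots,\psi_n)$ of $L/\K$ and a primitive element $\psi_0$ of the finite extension $L/\K(\psi)$. Then $L=\K(\Psi)$, and $\psi$ is algebraic over $\K(\phi)$ since $L\subset D$.

\smallskip
(1) Part (a) is Lemma~\ref{rational}, and part (b) is the symmetry of $L$. As $L_uL_v$ is algebraic over $\K(\psi(u),\psi(v))$, part (a) also shows that $\psi$ admits an AAT.

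\smallskip
(2) Let $f\in L$. Replacing $v$ by $u+v$ in $f(u+v)\in L_uL_v$ gives
\[
f(2u+v)\in L_uL_{u+v}\subset L((v)).
\]
Hence $f(2u)\in L$ by Lemma~\ref{lowest}(ii). By induction, $f_N(u):=f(2^Nu)$ lies in $L$ for every $N\ge0$.

Take a ball $B\subset\CC^n$ centered at $0$ on which $\psi_0,\dots,\psi_n$ are meromorphic. All elements of $L=\K(\Psi)$ are then meromorphic on $B$, so $f(u)=f_N(2^{-N}u)$ extends meromorphically to $2^NB$. By the identity principle these extensions agree, and they define a meromorphic function on $\CC^n$. Every such function is a quotient $p/q$ of entire functions with $q\neq0$ \cite[Ch.~VIII, \S B, Corollary~10]{GR}. This settles the case $\K=\CC$.

If $\K=\RR$, split the Taylor coefficients of $p$ and $q$ into real and imaginary parts, writing $p=p_1+ip_2$ and $q=q_1+iq_2$. The four real series so obtained converge on $\CC^n$. Since $f$ is a quotient of real series, $qf=p$ implies $q_1f=p_1$ and $q_2f=p_2$, and at least one of $q_1,q_2$ is nonzero.
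\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\psi$ as above. The entries of $\phi$ lie in $D$, which is finite over $L$ and hence over $\K(\psi)$.
\end{proof}

\end{document}
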